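\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\sHom}{R\mathcal{H}om}

\begin{document}

\title{Orbit and sheaf duality in ind-varieties of generalized flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fresse and Penkov proved Matsuki duality on $\bG/\mathbf{B}$ for a classical ind-group $\bG$ and a splitting Borel ind-subgroup $\mathbf{B}$ adapted to a symmetric ind-subgroup $\bK$ and a real form $\bG^0$. We determine all splitting parabolic ind-subgroups $\bP$ for which their theorem holds on $\bG/\bP$, and we lift the duality to an anti-equivalence of equivariant derived categories. Without adaptedness the duality can fail, even for Borel ind-subgroups. However, if one of $\bK$, $\bG^0$ is compatible with a natural exhaustion of $\bG/\bP$, the other can always be chosen so that the duality holds. The method applies to arbitrary direct limits of reductive groups, including diagonal ind-groups.
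\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine when Matsuki duality passes to a direct limit of flag varieties, and we show that it then holds for sheaves as well as for orbits. Let $G$ be a complex reductive group, $G^0$ a real form, and $K$ the complexification of a maximal compact subgroup $M\subset G^0$. Matsuki \cite{M1,M2,M3} proved that each $K$-orbit on a flag variety of $G$ meets exactly one $G^0$-orbit in a single $M$-orbit, and that the resulting bijection reverses the closure order. Mirkovi\'c, Uzawa and Vilonen \cite{MUV} explained this by a gradient flow and lifted it to equivariant sheaves.

The quotients $\bG/\bP$ of a classical ind-group by its splitting parabolic ind-subgroups are the ind-varieties of generalized flags \cite{DP}. Orbits of real forms on them were studied in \cite{IPW,W}. Fresse and Penkov \cite[Theorem 1]{FP} established the duality when $\bP$ is a Borel ind-subgroup compatible with a basis in which $\bK$ and $\bG^0$ have a prescribed normal form. Their proof rests on a type by type parametrization of the orbits. We are not aware of a later extension of their theorem. (The dualities for loop groups \cite{N,CN,CY} concern different ind-varieties.)

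To state our results, let $\theta,\sigma$ be the commuting involutions of $\bG$ with fixed groups $\bK,\bG^0$. A subgroup is \emph{stable} if both involutions preserve it. An exhaustion $\bG=\bigcup G_n$, $\bX=\bigcup X_n$ by reductive groups and their flag varieties is \emph{stable} if all $G_n$ are. It gives finite-dimensional dualities $\Xi_n:X_n/K_n\to X_n/G_n^0$. Set
\[
\bM:=\bK\cap\bG^0,\qquad \bC:=\{x\in\bX:\ \bK x\cap\bG^0x=\bM x\},
\]
and let $C_n\subset X_n$ be the analogous set for $G_n$. The remaining terms are defined in Section \ref{S2}.

\begin{theorem}\label{T1}
Let $(\bG,\bK,\bG^0)$ be one of the classical triples of \cite{FP}, and let $\bX=\bG/\bP$ be any ind-variety of generalized flags. The following are equivalent.
\begin{itemize}
\item[\rm (i)] Some point of $\bX$ is fixed by a stable splitting Cartan subgroup.
\item[\rm (ii)] $\bX$ has a stable natural exhaustion, and $\bC\neq\emptyset$.
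\item[\rm (iii)] There are a stable natural exhaustion and a bijection $\Xi:\bX/\bK\to\bX/\bG^0$ with the following properties.
\begin{itemize}
\item[\rm (a)] The maps $X_n/K_n\to\bX/\bK$ and $X_n/G^0_n\to\bX/\bG^0$ are injective.
\item[\rm (b)] These maps intertwine $\Xi_n$ with $\Xi$.
\item[\rm (c)] Each $\bK$-orbit $\cO$ meets $\Xi(\cO)$ in a single $\bM$-orbit. Its intersection with any other $\bG^0$-orbit is empty or contains uncountably many $\bM$-orbits.
\item[\rm (d)] $\Xi$ reverses the closure order, and exchanges open and closed unions of orbits.
\item[\rm (e)] There is an equivalence of equivariant derived categories
\[\DD:D_{\bK}(\bX)^{\mathrm{op}}\to D_{\bG^0}(\bX)\]
with natural isomorphisms of stalks $(\DD F)_x\cong(F_x)^*$ for all $x\in\bC$.
\end{itemize}
\end{itemize}
\end{theorem}

The theorem of \cite{FP} is contained in (i)$\Rightarrow$(a)--(d), applied to Borel ind-subgroups and to particular Cartan subgroups. Theorem \ref{T1} is deduced from a result on arbitrary direct limits of reductive groups.

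\begin{theorem}\label{T2}
Let $\bG=\bigcup G_n$, $\bX=\bigcup X_n$ be any stable exhaustion.
\begin{itemize}
\item[\rm (1)] The maps $\bC/\bM\to\bX/\bK$ and $\bC/\bM\to\bX/\bG^0$ are injective, and the resulting bijection between their images reverses the closure order.
\item[\rm (2)] The dualities $\Xi_n$ commute with the maps of orbit sets induced by the inclusions $X_n\subset X_{n+1}$ if and only if
\begin{equation}\label{star}
C_n\subset C_{n+1}\quad\text{for all }n.
\end{equation}
In this case their limit $\Xi$ has properties {\rm (b)--(e)}.
\item[\rm (3)] Condition \eqref{star} holds if some point of $X_1$ is fixed by stable maximal tori $T_n\subset G_n$ such that $N_{G_n}(T_n)\subset N_{G_{n+1}}(T_{n+1})$ for all $n$.
\item[\rm (4)] Suppose that the exhaustion is standard. Then either $C_n\subset C_{n+1}$ for all large $n$, or every nonempty intersection of a $\bK$-orbit and a $\bG^0$-orbit contains uncountably many $\bM$-orbits.
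\end{itemize}
\end{theorem}

Standard exhaustions include the natural exhaustions of all ind-varieties of generalized flags, also for $\mathrm{SL}(\infty)$ and $\mathrm{SO}(\infty)$. Part (3) applies to diagonal ind-groups such as $\GL(2^\infty)$.

One might hope for a duality on every $\bG/\bP$ with no hypothesis at all. This is false for $\bK=\mathrm{O}(\infty)$ and $\bG^0=\GL(\infty,\mathbb{R})$. For a certain splitting Borel ind-subgroup there is no order-reversing bijection (Example \ref{E1}), and on a certain ind-grassmannian there is no bijection whatsoever (Example \ref{E2}). Failures of the first kind are always caused by a bad choice of one of the two groups:

\begin{theorem}\label{T3}
Let $\bG=\bigcup G_n$, $\bX=\bigcup X_n$ be a standard exhaustion, and let $\iota$ be an antiholomorphic (resp., algebraic) involution of $\bG$ preserving every $G_n$. Then there is an associated pair $(\theta,\sigma)$ with $\sigma=\iota$ (resp., $\theta=\iota$) for which the exhaustion is stable and \eqref{star} holds. In particular {\rm (b)--(e)} hold.
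\end{theorem}

We leave one question aside. When $\bX$ has no stable natural exhaustion, we do not classify the abstract bijections that satisfy only (c) and (d).

\subsection*{Organization of the paper}
Section \ref{S2} contains the definitions and the known results that we use. In Section \ref{S3} we study how the finite-dimensional dualities behave under embeddings. The three theorems are proved in Section \ref{S4}. Section \ref{S5} gives corollaries and counterexamples.

\section{Notation and preliminary facts}\label{S2}

\subsection{Finite-dimensional flag varieties}\label{S2.1}
Reductive groups are complex and may be disconnected. Lie algebras are denoted by gothic letters. An \emph{associated pair} on a reductive group $G$ consists of commuting involutions $\theta$ (algebraic) and $\sigma$ (antiholomorphic) such that the fixed group $U$ of $\tau:=\theta\sigma$ is a maximal compact subgroup. It restricts to an associated pair on every stable algebraic subgroup. Put $K=G^\theta$, $G^0=G^\sigma$ and $M=K\cap G^0$. By the polar decomposition, $K/M$ and $G^0/M$ are contractible.

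A \emph{flag variety} of $G$ is a projective homogeneous $G$-variety $X$. Let $\mathfrak{p}_x$ be the isotropy algebra of $x\in X$. Since $U$ is transitive on $X$ and $i\mathfrak{u}\subset\mathfrak{k}+\mathfrak{g}^0$, we have
\begin{equation}\label{transv}
\mathfrak{k}\cdot x+\mathfrak{g}^0\cdot x=T_xX.
\end{equation}
Let $C\subset X$ be the set of points fixed by some stable maximal torus.

A \emph{moment map} is a $U$-equivariant map $\mu:X\to i\mathfrak{u}$ such that $\mathfrak{p}_x$ is the sum of the nonnegative eigenspaces of $\mathrm{ad}\,\mu(x)$. Moment maps exist, because the possible values at $x$ form a nonempty convex set on which one can average over $U_x$. A $\tau$-stable maximal torus $T$ fixes $x$ if and only if $\mu(x)\in\mathfrak{t}$. An element $\nu\in i\mathfrak{u}$ with $[\nu,\theta\nu]=0$ lies in the Lie algebra of a stable maximal torus: take a $\theta$-stable maximal torus in the centralizer of $\nu$ and $\theta\nu$ in $U$. Hence
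\begin{equation}\label{crit}
x\in C\iff[\mu(x),\theta\mu(x)]=0.
\end{equation}

Fix a scalar product on $i\mathfrak{u}$ invariant under $U$ and $\theta$, and set $f(x)=(\mu(x),\theta\mu(x))$. This function is $M$-invariant. Let $\phi_t$ be the flow of the real analytic vector field $x\mapsto\theta(\mu(x))\cdot x$, which is the gradient of $f$ for a $U$-invariant metric.

\begin{proposition}[{\cite{M1,M2,M3}, \cite[Theorem 1.2 and its proof]{MUV}; see also \cite{BrL}}]\label{P1}
\leavevmode
\begin{itemize}
\item[\rm (a)] The fixed set of the flow is $C$, and it is a finite union of $M$-orbits. The flow commutes with $M$ and preserves all $K$-orbits and $G^0$-orbits. The limits $x_\pm=\lim_{t\to\pm\infty}\phi_t(x)$ exist and lie in $C$.
\item[\rm (b)] For $c\in C$ we have $Kc=\{x:x_-\in Mc\}$ and $G^0c=\{x:x_+\in Mc\}$. The inclusions of $Mc$ into these two orbits are homotopy equivalences.
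\item[\rm (c)] The bijection $\Xi:Kc\mapsto G^0c$ $(c\in C)$ reverses the closure order.
\end{itemize}
\end{proposition}

The references treat connected semisimple groups. The general case follows by applying them to each component of $X$, since $M$ commutes with the flow and meets every component of $K$ and of $G^0$. In particular, every orbit of $K$ or $G^0$ meets $C$ in one $M$-orbit. As $f$ increases strictly along nonconstant trajectories,
\begin{equation}\label{single}
x\in C\iff f(x_-)=f(x_+)\iff Kx\cap G^0x=Mx.
\end{equation}

\subsection{Embeddings and exhaustions}\label{S2.2}
An \emph{embedding} $(G,X)\subset(G',X')$ consists of an inclusion of reductive groups and a $G$-equivariant closed embedding of flag varieties. Let $Z$ be the identity component of the centralizer of $G$ in $G'$. The embedding is \emph{standard} if some point of $X$ is fixed by a maximal torus of $G'$ contained in $GZ$. This is the case, for instance, if $G$ is connected and is normalized by a maximal torus of $G'$ fixing a point of $X$. The notion involves no involution.

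An \emph{exhaustion} is a chain of embeddings $(G_1,X_1)\subset(G_2,X_2)\subset\cdots$, with unions $\bG$ and $\bX$. It is \emph{standard} if $(G_n,X_n)\subset(G_m,X_m)$ is standard for all $n<m$. It is \emph{stable} for involutions $\theta,\sigma$ of $\bG$ if they restrict to an associated pair on each $G_n$. We then call $(\theta,\sigma)$ an associated pair on $\bG$.

We give $\bX$ the direct limit of the classical topologies; closures of $\bK$-orbits are the same in the Zariski topology. Let $\mathbf{H}$ be $\bK$ or $\bG^0$. Each $X_n$ has finitely many $H_n$-orbits. Therefore any union of closed $\mathbf{H}$-invariant sets is closed, and
\begin{equation}\label{closure}
\overline{\mathbf{H}x}=\bigcup_n\overline{H_nx}.
\end{equation}

\subsection{Classical ind-groups}\label{S2.3}
Let $\bV$ have a basis $E=(e_1,e_2,\ldots)$, orthonormal for a Hermitian product $\langle\,,\rangle$. The group $\GL(\infty)$ consists of the automorphisms fixing almost all $e_\ell$. Equivalently, these are the automorphisms equal to the identity on the orthogonal complement of a finite-dimensional subspace.

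Let $\gamma$ denote an antiunitary operator with $\gamma^2=\pm1$, and $\delta$ a unitary involution. In each of the triples of \cite[\S2.1]{FP} we have $\tau(g)=(g^*)^{-1}$, and one of the following holds.
\begin{itemize}
\item Types A1, A2: $\bG=\GL(\infty)$ and $\sigma(g)=\gamma g\gamma^{-1}$. Put $\mathcal{S}=\{\gamma\}$.
\item Type A3: $\bG=\GL(\infty)$ and $\theta(g)=\delta g\delta$. Put $\mathcal{S}=\{\delta\}$.
\item Types B, C, D: $\bG\subset\GL(\infty)$ is the isometry group of the bilinear form $\omega(v,w)=\langle\gamma v,w\rangle$, and $\theta(g)=\delta g\delta$ with $\gamma\delta=\pm\delta\gamma$. Here $\tau(g)=\gamma g\gamma^{-1}$ on $\bG$. Put $\mathcal{S}=\{\gamma,\delta\}$.
\end{itemize}
In all types $\bM$ is the group of unitary elements of $\GL(\infty)$ commuting with $\mathcal{S}$.

Call a basis $E'$ of $\bV$ \emph{admissible} if it defines the same group $\GL(\infty)$ as $E$. In types B, C, D we also require that each basis vector pair nontrivially under $\omega$ with exactly one basis vector, and that at most one pair with itself. A \emph{splitting Cartan subgroup} is the identity component of the diagonal subgroup of $\bG$ in an admissible basis.

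An \emph{ind-variety of generalized flags} \cite{DP} is the $\bG$-orbit $\bX$ of a generalized flag $x$ (isotropic in types B, C, D) whose members are spanned by subsets of an admissible basis $E'$. Write $E'$ as an increasing union of finite sets $E'_n$, with spans $V_n$ that are $\omega$-nondegenerate in types B, C, D. Let $G_n\subset\bG$ be the subgroup preserving $V_n$ and fixing $E'\setminus E'_n$ pointwise, and put $X_n=G_nx$. The exhaustions obtained from all choices of $x\in\bX$, $E'$ and $E'_n$ are called \emph{natural}. The diagonal tori show that they are standard.

If a natural exhaustion is stable, then $\mathcal{S}$ normalizes $G_n$ and $G_n^*=G_n$. Hence $\mathcal{S}$ preserves $V_n=\sum_{g\in G_n}(g-1)\bV$, and the span $\bV^{G_n}$ of $E'\setminus E'_n$ is the orthogonal complement $V_n^\perp$ for $\langle\,,\rangle$.

\subsection{Equivariant sheaves}\label{S2.4}
Let $D_H(X)$ be the bounded $H$-equivariant derived category of sheaves of complex vector spaces with finite-dimensional stalks \cite{BL}. We regard it as a stable $\infty$-category, namely as a category of sheaves on the quotient stack.

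Let $H$ be $K$ or $G^0$. The forgetful functor $D_H(X)\to D_M(X)$ is fully faithful because $H/M$ is contractible \cite[\S3.7]{BL}. Since there are finitely many orbits, $D_H(X)$ is generated under shifts and cones by the extensions by zero of equivariant local systems on orbits.

For a stable exhaustion we set
\[
D_{\bK}(\bX)=\varprojlim D_{K_n}(X_n),\qquad D_{\bG^0}(\bX)=\varprojlim D_{G_n^0}(X_n),
\]
where the limits are taken along ordinary restriction. Thus an object is a sequence $(F_n)$ with isomorphisms $F_{n+1}|_{X_n}\cong F_n$. No condition is imposed on supports, which matters because orbits may have infinite dimension and infinite codimension.

\section{Duality and embeddings in the finite-dimensional case}\label{S3}

We first state the results. The proofs are in Section \ref{S3.4}.

\subsection{Duality for sheaves}\label{S3.1}
For $F\in D_K(X)$ and $B\in D_{G^0}(X)$, let
\[\langle F,B\rangle:=R\Gamma_M(X,F\otimes B)\]
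be the $M$-equivariant cohomology complex. The next statement is a contravariant form of the equivalence of \cite{MUV}, and its proof uses their ideas of transversality and contraction. We include the proof because we need the precise universal property.

\begin{proposition}\label{P2}
There is an equivalence $\DD:D_K(X)^{\mathrm{op}}\to D_{G^0}(X)$ with a natural isomorphism $\RHom(\DD F,B)\cong\langle F,B\rangle$. The class $\eta_F\in H^0\langle F,\DD F\rangle$ corresponding to the identity induces an isomorphism $(F_c)^*\to(\DD F)_c$ for every $c\in C$.
\end{proposition}

\subsection{Arbitrary embeddings}
Let $(G,X)\subset(G',X')$ be an embedding such that $G$ is stable for an associated pair on $G'$. Objects attached to $(G',X')$ carry a prime.

\begin{proposition}\label{P3}
\leavevmode
\begin{itemize}
\item[\rm (a)] We have $C\subset C'$ if and only if $\Xi'(K'\cO)=G'^0\,\Xi(\cO)$ for all $K$-orbits $\cO\subset X$.
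\item[\rm (b)] If $C\subset C'$, then $\DD(F|_X)\cong(\DD'F)|_X$ naturally in $F\in D_{K'}(X')$.
\item[\rm (c)] Suppose that some $x\in X$ is fixed by stable maximal tori $T\subset G$ and $T'\subset G'$ with $N_G(T)\subset N_{G'}(T')$. Then $C\subset C'$.
\end{itemize}
\end{proposition}

\subsection{Standard embeddings}

\begin{proposition}\label{P4}
In the setting of Proposition \ref{P3}, let the embedding be standard.
\begin{itemize}
\item[\rm (a)] For every moment map $\mu'$ of $X'$ there is a moment map $\mu$ of $X$ such that $f'|_X-f$ is constant. Here $f$ is formed with the restricted scalar product.
\item[\rm (b)] The set $C'\cap X$ is either empty or equal to $C$.
\item[\rm (c)] Suppose that $C'\cap X=C$, and that a stable maximal torus $T\subset G$ fixes $x\in X$. Then $x$ is fixed by a stable maximal torus of $G'$ of the form $TS$ with $S\subset Z$.
\end{itemize}
\end{proposition}

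Let $\iota$ be an algebraic or antiholomorphic involution of a reductive group. An $\iota$-stable maximal compact subgroup, with conjugation $\tau$, determines the associated pair $(\iota,\iota\tau)$ or $(\iota\tau,\iota)$, respectively.

\begin{proposition}\label{P5}
Let $(G,X)\subset(G',X')$ be standard, let $\iota$ be such an involution of $G'$ preserving $G$, and let $U\subset G$ be an $\iota$-stable maximal compact subgroup. Then there is an $\iota$-stable maximal compact subgroup $U'\supset U$ of $G'$ for which $C\subset C'$.
\end{proposition}

\subsection{Proofs}\label{S3.4}

\begin{proof}[Proof of Proposition \ref{P2}]
Fix $c\in C$ and put $\cO=Kc$, $\fO=G^0c$ and $Y=\cO\cap\fO=Mc$. Let $j:\cO\to X$ and $k:\fO\to X$ be the inclusions.

\emph{Step 1: local systems.}
The maps $Y\to K/M_c$ and $Y\to\cO$ are homotopy equivalences. So the fiber $K_c/M_c$ of $K/M_c\to\cO$ is weakly contractible, and $\pi_0(M_c)=\pi_0(K_c)$. Likewise $\pi_0(M_c)=\pi_0(G^0_c)$. Hence restriction identifies the equivariant local systems on $\cO$, on $\fO$ and on $Y$.

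\emph{Step 2: contraction.}
Let $\mathcal{E}$ be a bounded complex on $\cO$ whose cohomology sheaves are locally constant along trajectories. We claim that the map from cohomology with support in $Y$ to cohomology with compact support,
\begin{equation}\label{contr}
R\Gamma_Y(\cO,\mathcal{E})\to R\Gamma_{\mathrm{cpt}}(\cO,\mathcal{E}),
\end{equation}
is an isomorphism.

We have $f>f(Y)$ on $\cO\setminus Y$. Choose a compact neighborhood $N$ of $Y$ in $\cO$, and a number $r>f(Y)$ smaller than all values of $f$ on $\partial N$. Every trajectory in $\cO$ lies inside $N$ for $t\ll0$. Therefore $N_0:=\cO\cap\{f\leq r\}$ is contained in $N$ and is compact.

A nonconstant trajectory in $\cO$ leaves $N_0$, since its forward limit is not in $\cO$. It thus crosses $\Sigma:=\cO\cap\{f=r\}$ exactly once, and transversally. So the flow identifies $\cO\setminus Y$ with $\Sigma\times\mathbb{R}$. The compact sets $N_t=\phi_t(N_0)$ have complements $\Sigma\times(t,\infty)$, and their interiors cover $\cO$.

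On $\Sigma\times\mathbb{R}$ the complex $\mathcal{E}$ is pulled back from $\Sigma$ \cite[Proposition 2.7.8]{KS}. Its cohomology is therefore unchanged by restriction to $\Sigma\times(t,\infty)$. Hence $R\Gamma_Y(\cO,\mathcal{E})\cong R\Gamma_{N_t}(\cO,\mathcal{E})$, and the claim follows as $t\to\infty$.

\emph{Step 3: generators.}
Let $L$ and $L'$ be equivariant local systems on $\cO$ and $\fO$ with $L'|_Y=L^*|_Y$. Put $F=j_!L$ and $A=k_!L'$. Then $F\otimes A$ is the sheaf $(L\otimes L^*)|_Y$ on the closed set $Y$. Its identity section is a class $\eta\in H^0\langle F,A\rangle$. We claim that $\eta$ induces an isomorphism
\begin{equation}\label{univ}
\RHom(A,B)\to\langle F,B\rangle\qquad\text{for all }B\in D_{G^0}(X).
\end{equation}
By Section \ref{S2.4}, this map is obtained by applying $R\Gamma_M(X,-)$ to the morphism $\sHom(A,B)\to F\otimes B$ defined by $\eta$. It is enough to prove that this morphism induces an isomorphism on ordinary cohomology. The induced map factors as
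\[
R\Gamma(X,\sHom(A,B))\xrightarrow{\alpha}R\Gamma(\cO,\sHom(j^*A,j^*B))
\xrightarrow{\beta}R\Gamma(X,F\otimes B).
\]
Since $j^*A$ is the sheaf $L^*|_Y$, the middle term is $R\Gamma_Y(\cO,L\otimes j^*B)$. The last term is $R\Gamma_{\mathrm{cpt}}(\cO,L\otimes j^*B)$, and $\beta$ is the map \eqref{contr}. Trajectories lie in $G^0$-orbits, so Step 2 shows that $\beta$ is an isomorphism.

By \eqref{transv}, the action map $G^0\times\cO\to X$ is a submersion. So is the projection $G^0\times\cO\to\cO$. Inverse images by submersions commute with $\sHom$, and $A,B$ are $G^0$-equivariant. It follows that
\[j^*\sHom(A,B)\cong\sHom(j^*A,j^*B),\]
and this complex is supported on $Y$. Moreover $\sHom(A,B)=Rk_*\mathcal{E}'$, where $\mathcal{E}'=\sHom(L',k^!B)$ has locally constant cohomology on $\fO$. Thus $\alpha$ is the restriction $R\Gamma(\fO,\mathcal{E}')\to R\Gamma(Y,\mathcal{E}')$. This is an isomorphism by Proposition \ref{P1}(b), which proves \eqref{univ}.

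Exchanging $K$ with $G^0$ and reversing time, we see that the same class $\eta$ induces isomorphisms $\RHom(F,F_1)\to\langle F_1,A\rangle$ for all $F_1\in D_K(X)$.

\emph{Step 4: conclusion.}
The objects $F$ for which $\langle F,-\rangle$ is corepresentable are closed under shifts and cones, by the Yoneda lemma. By Steps 1 and 3 they include a set of generators. This defines an exact functor $\DD$, and symmetrically an exact functor $\DD^\vee$, with
\[
\RHom(\DD F,B)\cong\langle F,B\rangle\cong\RHom(\DD^\vee B,F).
\]
We obtain natural maps $\DD^\vee\DD F\to F$ and $\DD\DD^\vee B\to B$. They are isomorphisms on the generators, because $\eta$ is universal in both variables. Hence they are always isomorphisms.

Finally, for $x\in C$ the stalk of $\eta_F$ gives a natural transformation $(F_x)^*\to(\DD F)_x$ of exact functors. For $F=j_!L$ it is an isomorphism if $x\in Y$. If $x\notin Y$ both sides vanish, since $C\cap\cO=C\cap\fO=Y$. So it is an isomorphism for all $F$.
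\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
(a) The stated equalities say that $\Xi'(K'c)=G'^0c$ for all $c\in C$. This holds if $c\in C'$. Conversely, it implies $c\in K'c\cap\Xi'(K'c)\subset C'$.

(b) The restriction of $\eta_F$ to $X$ corresponds to a morphism $\DD(F|_X)\to(\DD'F)|_X$, natural in $F$. For $c\in C\subset C'$ consider
\[(F_c)^*\to\DD(F|_X)_c\to(\DD'F)_c.\]
The first arrow and the composite are isomorphisms, by Proposition \ref{P2} for $X$ and for $X'$. Hence so is the second arrow. Since $C$ meets every $G^0$-orbit, the morphism is an isomorphism.

(c) Let $c\in C$ be fixed by a stable maximal torus $T_1\subset G$. The group $U$ is transitive on $X$, and the maximal tori of $U_c$ are conjugate. So there is $u\in U$ with $c=ux$ and $T_1=uTu^{-1}$. Then $u^{-1}\theta(u)\in N_G(T)\subset N_{G'}(T')$. Hence $uT'u^{-1}$ is $\theta$-stable. It is also $\tau$-stable and fixes $c$, so $c\in C'$.
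\end{proof}

The next two proofs use the following facts about a standard embedding. The identity component $H$ of $GZ$ is a reductive subgroup of maximal rank in $G'$. The product of a maximal torus of $G$ and a maximal torus of $Z$ is therefore a maximal torus of $G'$. Every $x\in X$ is fixed by a maximal torus of $H$, and $\mathfrak{p}'_x$ is the sum of the nonnegative weight spaces of a cocharacter of that torus. So the stabilizers of $x$ in $H$ and in its normal subgroup $Z$ are parabolic. In other words, $Hx$ and $Zx$ are flag varieties.

\begin{proof}[Proof of Proposition \ref{P4}]
The groups $Z$ and $H$ are stable. Since $Hx$ is a flag variety, each $x\in X$ is fixed by a $\tau$-stable maximal torus of $H$. Hence $\mu'(x)\in\mathfrak{h}$.

Let $\mathfrak{a}$ be the orthogonal complement of $i\mathfrak{u}$ in $i\mathfrak{u}'\cap\mathfrak{h}$. Then $\mathfrak{h}=\mathfrak{g}\oplus\mathbb{C}\mathfrak{a}$ is a direct sum of $\theta$-stable ideals. The group $U$ acts trivially on $\mathfrak{h}/\mathfrak{g}$, hence on $\mathfrak{a}$, and so $\mathfrak{a}\subset\mathfrak{z}$. Write
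\[\mu'(x)=\mu(x)+\nu,\qquad \mu(x)\in i\mathfrak{u},\quad\nu\in\mathfrak{a}.\]
By $U$-equivariance, $\nu$ does not depend on $x\in X$. The map $\mu$ is a moment map, because $\mathrm{ad}\,\mu(x)=\mathrm{ad}\,\mu'(x)$ on $\mathfrak{g}$ and $\mathfrak{p}_x=\mathfrak{p}'_x\cap\mathfrak{g}$. Now
\[
f'(x)=f(x)+(\nu,\theta\nu),\qquad
[\mu'(x),\theta\mu'(x)]=[\mu(x),\theta\mu(x)]+[\nu,\theta\nu].
\]
The first equality gives (a). The summands in the second lie in complementary ideals. By \eqref{crit}, $C'\cap X$ equals $C$ if $[\nu,\theta\nu]=0$ and is empty otherwise. This gives (b).

For (c), choose a stable maximal torus $S\subset Z$ with $\nu\in\mathfrak{s}$. Then $\mu'(x)\in\mathfrak{t}+\mathfrak{s}$, so $TS$ fixes $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
The compact group $U\rtimes\langle\iota\rangle$ lies in a maximal compact subgroup of $G'\rtimes\langle\iota\rangle$. Intersecting with $G'$ gives an $\iota$-stable maximal compact subgroup $U''\supset U$ of $G'$. For the corresponding associated pair, $G$ and $Z$ are stable.

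Take $x\in C$, fixed by a stable maximal torus $T\subset G$. Apply Proposition \ref{P1} to $Zx$. It gives an $\iota$-fixed element $z\in Z$ such that $zx$ is fixed by a stable maximal torus $S\subset Z$.

Put $U'=z^{-1}U''z$. This group is $\iota$-stable, and it contains $U$ because $z$ centralizes $G$. The maximal torus $z^{-1}TSz=T\cdot z^{-1}Sz$ fixes $x$ and is stable for the pair defined by $U'$. For this pair we have $x\in C'$, and Proposition \ref{P4}(b) gives $C\subset C'$.
\end{proof}

\section{Duality in ind-varieties}\label{S4}

\subsection{Two lemmas}
Both lemmas concern a stable exhaustion.

\begin{lemma}\label{L1}
Let $x\in X_n$, and suppose that $\bK x\cap\bG^0x$ contains at most countably many $\bM$-orbits. Then $K_nx\cap C_n$ and $G_n^0x\cap C_n$ are contained in $\bM x$.
\end{lemma}

\begin{lemma}\label{L2}
For a classical triple and a stable natural exhaustion, the maps $X_n/M_n\to X_m/M_m$ $(n<m)$ are injective.
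\end{lemma}

Lemma \ref{L2} will give property (a). For real forms of $\mathrm{SL}(\infty)$, injectivity on real group orbits was proved by a different method in \cite{IPW}.

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{L1}]
The trajectory $\phi_t(x)$ in $X_n$ lies in $K_nx\cap G_n^0x$. So it is covered by countably many compact sets $M_my$ with $m\geq n$ and $y\in X_m$. By Baire's theorem, one of them contains $\phi_t(x)$ for all $t$ in an interval.

This set is a closed real analytic submanifold of $X_m$, and the trajectory is real analytic. Hence it contains the whole trajectory, and with it $x$, $x_-$ and $x_+$. Finally, $K_nx\cap C_n=M_nx_-$ and $G_n^0x\cap C_n=M_nx_+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Index the members of all flags $y\in\bX$ by one ordered set, writing $y=(F_a)_{a\in A}$. For $y\in X_n$ we have
\[F_a=(F_a\cap V_n)\oplus(F_a\cap V_n^\perp),\]
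and the second summand does not depend on $y$.

Regard $V_n$ as a real Euclidean space. Equip it with multiplication by $i$, the operators in $\mathcal{S}$, and the orthogonal projections onto the subspaces $F_a\cap V_n$. This defines a module $V_n(y)$ over a free real algebra. Two points $y,y'\in X_n$ are $M_n$-conjugate exactly when there is an isometric isomorphism $V_n(y)\to V_n(y')$.

Each of the listed operators is symmetric or skew-symmetric, with a sign independent of $y$. So if $g:V_n(y)\to V_n(y')$ is any module isomorphism, its transpose $g^t$ is a module isomorphism in the other direction. Then $g(g^tg)^{-1/2}$ is an isometric isomorphism. Thus $M_n$-conjugacy is the same as isomorphism of modules.

For $y\in X_n$ we have $V_m(y)=V_n(y)\oplus W$, with a module $W$ independent of $y$. By the Krull--Schmidt theorem, $V_m(y)\cong V_m(y')$ implies $V_n(y)\cong V_n(y')$.
\end{proof}

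\begin{proof}[Proof of Theorem \ref{T2}]
(1) Let $x,y\in\bC$. If $y\in\bK x$, choose $n$ with $x,y\in X_n$ and $K_nx=K_ny$. By Lemma \ref{L1}, the nonempty set $K_nx\cap C_n$ lies in both $\bM x$ and $\bM y$. Hence $\bM x=\bM y$. The argument for $\bG^0$ is the same.

Suppose that $x\in\overline{\bK y}$. By \eqref{closure} there is $n$ with $x,y\in X_n$ and $x\in\overline{K_ny}$. Choose $c\in K_nx\cap C_n$ and $d\in K_ny\cap C_n$. Proposition \ref{P1}(c) gives $d\in\overline{G_n^0c}$. Since $c\in\bM x$ and $d\in\bM y$, we obtain $y\in\overline{\bG^0x}$. The converse is symmetric.

(2) The equivalence is Proposition \ref{P3}(a). Assume \eqref{star}. The orbit sets of $\bX$ are the direct limits of those of the $X_n$, so $\Xi=\varinjlim\Xi_n$ is a bijection satisfying (b).

By \eqref{single}, $\bigcup C_n\subset\bC$. Conversely, suppose that $\bK x\cap\bG^0x$ contains at most countably many $\bM$-orbits. Lemma \ref{L1} shows that $x$ lies in the $\bM$-invariant set $\bigcup C_n$, and then $\bG^0x=\Xi(\bK x)$. This proves (c) and the equality $\bC=\bigcup C_n$.

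By part (1), $\Xi$ reverses the closure order. By Section \ref{S2.2}, a union of orbits is closed exactly when it contains the closure of each of its orbits. This proves (d).

By Proposition \ref{P3}(b), the equivalences of Proposition \ref{P2} form an equivalence between the towers $(D_{K_n}(X_n)^{\mathrm{op}})_n$ and $(D_{G_n^0}(X_n))_n$. Its limit is the required functor $\DD$. The formula for stalks holds on $\bigcup C_n=\bC$. This proves (e).

(3) This is Proposition \ref{P3}(c).

(4) Suppose that $\bK x\cap\bG^0x$ contains at most countably many $\bM$-orbits, and take any $n$ with $x\in X_n$. Choose $c\in K_nx\cap C_n$ and $d\in G_n^0x\cap C_n$. By Lemma \ref{L1}, $d\in M_mc$ for some $m>n$. So a function $f_m$ on $X_m$ as in Section \ref{S2.1} takes equal values at $c$ and $d$.

By Proposition \ref{P4}(a), $f(c)=f(d)$ for a suitable moment map of $X_n$. For its flow we have $x_-\in M_nc$ and $x_+\in M_nd$, so \eqref{single} gives $x\in C_n$. Thus $x\in C_{n+1}\cap X_n$ for all large $n$. By Proposition \ref{P4}(b), $C_n\subset C_{n+1}$ for these $n$.
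\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i)$\Rightarrow$(ii). Let a stable splitting Cartan subgroup $\mathbf{T}$, diagonal in an admissible basis $E'$, fix $x\in\bX$. The lines spanned by the vectors of $E'$ carry distinct characters of $\mathbf{T}$. Hence the members of $x$ are spanned by subsets of $E'$.

These lines are mutually orthogonal, because $\mathbf{T}^*=\mathbf{T}$. They are permuted with finite orbits by $\mathcal{S}$, because $\mathcal{S}$ normalizes $\mathbf{T}$. Taking unions of such orbits for the sets $E'_n$, we get a stable natural exhaustion. The diagonal torus of $G_n$ is stable and fixes $x$. So $x\in C_n$ for all $n$, and $x\in\bC$ by \eqref{single}. Note that, by Proposition \ref{P4}(b), this exhaustion satisfies \eqref{star} from its first term on.

(ii)$\Rightarrow$(iii). By Theorem \ref{T2}(4), condition \eqref{star} holds after finitely many terms are discarded. Theorem \ref{T2}(2) gives (b)--(e). The maps $X_n/K_n\to X_m/K_m$ and $X_n/G_n^0\to X_m/G_m^0$ are both identified with $C_n/M_n\to C_m/M_m$. So (a) follows from Lemma \ref{L2}.

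(iii)$\Rightarrow$(ii) follows from (c).

(ii)$\Rightarrow$(i). We may again assume \eqref{star}. Take $x\in C_1$. Proposition \ref{P4}(c) gives stable maximal tori $T_n\subset G_n$ fixing $x$, with $T_{n+1}=T_nS_n$ and $S_n$ centralizing $G_n$. The group $G_n$ acts irreducibly and nontrivially on $V_n$, and trivially on $V_n^\perp$. So $S_n$ acts on $V_n$ by scalars.

The weight spaces of $T_n$ in $V_n$ are mutually orthogonal lines, and by the previous sentence they are also weight lines of $T_{n+1}$. Choose a unit vector in each line, for all $n$. We obtain an orthonormal basis of $\bV$, which is admissible. Its splitting Cartan subgroup is $\bigcup T_n$, which is stable and fixes $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose an $\iota$-stable maximal compact subgroup $U_1\subset G_1$, and construct $U_1\subset U_2\subset\cdots$ by Proposition \ref{P5}. The conjugations of the $G_n$ with respect to the $U_n$ are compatible. They define an involution $\tau$ of $\bG$ commuting with $\iota$. The pair formed by $\iota$ and $\iota\tau$ satisfies \eqref{star}, and Theorem \ref{T2}(2) applies.
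\end{proof}

\section{Corollaries and counterexamples}\label{S5}

\begin{corollary}
Assume \eqref{star}. Then the categories of $\bK$-equivariant and of $\bG^0$-equivariant sheaves on $\bX$ with finite-dimensional stalks are anti-equivalent. Moreover, dual orbits are weakly homotopy equivalent to their intersection.
\end{corollary}

\begin{proof}
The set $\bC$ meets all orbits. So (e) shows that $F$ is concentrated in degree $0$ if and only if $\DD F$ is, which gives the first claim.

Let $c\in\bC$. A compact subset of $\bK c$ lies in some $X_n$, hence in finitely many $K_n$-orbits, hence in some $K_mc$. The same holds for $\bG^0c$, and therefore for $\bM c$. Now apply Proposition \ref{P1}(b).
\end{proof}

\begin{corollary}
Properties {\rm (b)--(e)} hold for a stable exhaustion in each of the following cases.
\begin{itemize}
\item[\rm (1)] $G_n=\GL_{d_n}(\mathbb{C})$, the embeddings are $g\mapsto\mathrm{diag}(g,\ldots,g)$, and the diagonal tori are stable and fix a point of $X_1$.
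\item[\rm (2)] $G_{n+1}=\GL(S^2V_n)$ or $\GL(\Lambda^2V_n)$, where $G_n=\GL(V_n)$, all groups being taken modulo their centers. Here $\bX$ and the involutions are arbitrary.
\end{itemize}
\end{corollary}

\begin{proof}
We apply Theorem \ref{T2}(3). In case (1), monomial matrices are mapped to monomial matrices.

In case (2) the weights of $V_{n+1}$ as a representation of $\GL(V_n)$ have multiplicity one. So a maximal torus $T_n\subset G_n$ lies in a unique maximal torus $T_{n+1}\subset G_{n+1}$. By uniqueness, $T_{n+1}$ is normalized by $N_{G_n}(T_n)$, is stable if $T_n$ is, and fixes every point that $T_n$ fixes. Start with a stable maximal torus $T_1$ and one of its fixed points in $X_1$.
\end{proof}

The ind-varieties in case (1) are studied in \cite{FP2}.

In the first two examples below, $\gamma$ is complex conjugation in the basis $E$. Thus $\bK=\mathrm{O}(\infty)$ and $\bG^0=\GL(\infty,\mathbb{R})$. We write $\omega$ for the standard symmetric form.

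\begin{example}[No order-reversing bijection]\label{E1}
Put $v_{2k-1}=2e_{2k-1}+ie_{2k}$ and $v_{2k}=e_{2k}$. Let $\bX$ be the orbit of the maximal flag $x$ with members $F_\ell=\mathrm{span}(v_1,\ldots,v_\ell)$. The subspaces $V_n=F_{2n}$ give a stable natural exhaustion. All $F_\ell$ are $\omega$-nondegenerate, so $K_nx$ is dense in $X_n$, and $\bK x$ is dense in $\bX$.

An order-reversing bijection would send $\bK x$ to an orbit contained in every nonempty closed $\bG^0$-invariant set. The set $Y_k$ of flags whose $(2k-1)$-dimensional member is real is nonempty, closed and invariant. But every flag in $\bX$ contains the nonreal subspace $F_{2k-1}$ for large $k$, so $\bigcap_kY_k=\emptyset$. Hence no such bijection exists.
\end{example}

\begin{example}[No bijection]\label{E2}
For $t\in\mathbb{C}^*$ let $W_t$ be spanned by
\[te_1+e_2+e_3\quad\text{and}\quad e_{2k-1}+e_{2k}+e_{2k+1}\quad(k\geq2).\]
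For $t=1$ these vectors, together with all $e_{2k-1}$, form a real admissible basis. So $\bX=\bG W_1$ is an ind-grassmannian with a natural exhaustion preserved by $\sigma$. It follows that $\bX/\bG^0$ is countable. All $W_t$ lie in $\bX$.

The $\omega$-orthogonal of $W_t$ is spanned by $e_1-te_2$ and $e_{2k-1}-e_{2k-2}-e_{2k}$ $(k\geq2)$. Indeed, these vectors are orthogonal to $W_t$. Modulo them every vector is a combination of the $e_{2k}$, and no nonzero such combination is orthogonal to $W_t$. So a linear form on $\bV$, with values $\xi_\ell$ on the $e_\ell$, vanishes on $W_t$ and on its $\omega$-orthogonal exactly when
\begin{gather*}
\xi_1=t\xi_2,\qquad \xi_3=-(1+t^2)\xi_2,\\
\xi_{2k}=\xi_{2k-1}-\xi_{2k-2},\qquad \xi_{2k+1}=-\xi_{2k}-\xi_{2k-1}\qquad(k\geq2).
\end{gather*}
Such forms make up a line. If $W_s$ and $W_t$ are $\bK$-conjugate, generators of the two lines can be chosen to agree on $e_\ell$ for $\ell\gg0$. Running the recursion backwards, we see that they agree on $e_2$ and $e_3$, so $s^2=t^2$. Thus $\bX/\bK$ is uncountable.

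Nevertheless $W_1\in\bC$. Suppose that $kW_1$ is real for some $k\in\bK$, and write $k=m\exp(\zeta)$ with $m\in\bM$ and $\zeta\in i\mathfrak{m}$. Then $\sigma(k)=m\exp(-\zeta)$, so $\exp(2\zeta)$ preserves $W_1$. So does $\exp(\zeta)$, which is a polynomial in $\exp(2\zeta)$. Hence $kW_1=mW_1$. This shows that the exhaustion cannot be omitted from condition (ii) of Theorem \ref{T1}.
\end{example}

\begin{example}[A partial duality]
Let $V_n=(\mathbb{C}^2)^{\otimes n}$, $G_n=\GL(V_n)$ and $X_n=\mathbb{P}(V_n)$. Take the pair of type A3 given by $\delta=\mathrm{diag}(1,-1)^{\otimes n}$, and the embeddings $g\mapsto g\otimes1$ and $[v]\mapsto[v\otimes w]$ with $w=(2,1)$.

The vector $v\otimes w$ is never an eigenvector of $\delta$. So $X_n$ lies in the open $K_{n+1}$-orbit, and $\bK$ is transitive on $\bX$. The embeddings preserve the sign of $\langle\delta v,v\rangle$, so $\bG^0$ has three orbits. The null lines form a single $\bM$-orbit, which lies in $\bC$. Thus the bijection of Theorem \ref{T2}(1) is nonempty but misses two $\bG^0$-orbits, and standardness is needed in Theorem \ref{T2}(4).

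For $w=(1,1)$, all of $X_n$ is mapped into the set of null lines, which lies in $C_{n+1}$. In this case (b)--(e) hold but (a) fails.
\end{example}

\section*{Index of notation}

\begin{itemize}
\item[\S1:] $\bM$, $\bC$, $C_n$, $\Xi_n$, properties (a)--(e)
\item[\S\ref{S2.1}:] $\theta$, $\sigma$, $\tau$, $U$, $M$, $C$, $\mu$, $f$, $\phi_t$, $x_\pm$, $\Xi$
\item[\S\ref{S2.2}:] $Z$, standard exhaustion, stable exhaustion
\item[\S\ref{S2.3}:] $\gamma$, $\delta$, $\omega$, $\mathcal{S}$, admissible basis, natural exhaustion
\item[\S\ref{S2.4}:] $D_H(X)$, $D_{\bK}(\bX)$, $D_{\bG^0}(\bX)$
\item[\S\ref{S3.1}:] $\langle F,B\rangle$, $\DD$, $\eta_F$
\end{itemize}

\end{document}
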